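\documentclass[a4paper,oneside,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[a4paper,hmargin=2.2cm,vmargin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\title{A sharp zone theorem for convex spherical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a problem on zone coverings posed by L\'aszl\'o Fejes T\'oth in 1973.
A~zone of width $w$ on the unit sphere $S^2$ consists of the points within
spherical distance $w/2$ of a great circle. We show that if finitely many zones
of total width $w$ cover a convex domain in $S^2$, then a single zone of
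width $w$ covers it. This was known for centrally symmetric domains.
Dually, if every great circle meets either a convex domain $E$ or one of finitely many
caps, then the diameters of $E$ and of the caps add up to at least~$\pi$.
Both bounds are best possible for every domain.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{zone} of width $w$ on the unit sphere $S^2\subset\R^3$ consists of the points
at spherical distance at most $w/2$ from a great circle. If the distance is required
to be less than $w/2$, we speak of an \emph{open zone}.
A \emph{convex domain} is a nonempty intersection of $S^2$ with a closed convex cone.
The \emph{width} $w(D)$ of a convex domain $D$ is the least width of a zone that
covers~$D$.

Answering a question of Tarski~\cite{tarski}, Bang~\cite{bang} showed that a convex body
in a Euclidean space that is covered by planks of total width $w$ can be covered by one
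plank of width~$w$.
In 1973, L\'aszl\'o Fejes T\'oth~\cite{fejestoth} proposed two spherical counterparts of
this theorem. The first one, his \emph{zone conjecture}, says that zones covering the whole
sphere have total width at least~$\pi$. Jiang and Polyanskii~\cite{jp} proved it in all
dimensions; see~\cite{gkp,ortega,polyanskii,zhao} for other approaches and extensions.

The second one, called \emph{Fejes T\'oth's zone problem} in~\cite{jp}, is the full analogue of
Bang's theorem: must zones covering a convex domain $D$ have total width at least $w(D)$?
Jiang and Polyanskii confirmed this for caps, and hence for all centrally symmetric domains,
and left the general case open; see Sections~3 and~4 of~\cite{jp} and Section~2 of the
survey~\cite{ftk}. For an arbitrary domain, their result gives the diameter of
the largest inscribed cap as a lower bound. For a small equilateral triangle, this is about two thirds of the width.
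We show that the answer is always affirmative.

\begin{theorem}\label{thm:main}
Let $D\subset S^2$ be a convex domain. Every finite family of zones covering $D$ has total width at least $w(D)$.
\end{theorem}

Taking $D=S^2$ gives the zone conjecture, and letting $D$ shrink to a point gives Bang's
theorem in the plane. The theorem also has a dual form. When $E$ is a cap, it is Corollary~3
in~\cite{jp}.

\begin{theorem}\label{thm:dual}
Let $E\subset S^2$ be a convex domain, and let $B_1,\ldots,B_m$ be caps of spherical radii
$r_1,\ldots,r_m$. If every great circle meets $E\cup B_1\cup\dots\cup B_m$, then
\[
 \diam E+2\sum_{i=1}^m r_i\ge\pi,
\]
where $\diam E$ is the spherical diameter of $E$.
\end{theorem}

To attain equality, line up the caps so that they extend a diameter of $E$ to a semicircle.

Our proof has some resemblance to the one that Bakaev and Polyanskii~\cite{bp} used for cube annuli.
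They apply Bang's lemma after an affine change of coordinates that depends on parameters,
push the parameters until the signed sums in the lemma reach the boundary of the cube,
and finish with an inequality in a few variables.
Their parameters are the coordinate scales, and ours is the origin.
We move it away from the center of the sphere in a chosen direction until some of the
signed sums reach the sphere. These contact points avoid all the zones, so it remains to choose the
direction so that one of them lies in $D$. A degree argument reduces this to a statement
about three contact points, which we prove separately for total width below $\pi/2$ and for total width at least~$\pi/2$.

We also use the merging lemma from~\cite{jp}. The farthest points of a translated
set of signed sums were studied earlier by Balitskiy~\cite{balitskiy} and by
Polyanskii~\cite{polyanskii}. The reduction to three points uses that the sphere is
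two-dimensional, as it is in Fejes T\'oth's problem. We do not know whether
Theorem~\ref{thm:main} holds on spheres of higher dimension.

\section{The polar domain}\label{sec:polar}

We write $B$ for the closed unit ball in $\R^3$, and $\angle(x,y)\in[0,\pi]$ for the angle
between nonzero vectors $x$ and $y$. On $S^2$, this is the spherical distance.
The \emph{polar} of a convex domain $D$ is
\[
 D^*:=\{\nu\in S^2:\langle\nu,x\rangle\ge0\text{ for all }x\in D\}.
\]
It is a convex domain unless $D=S^2$, in which case it is empty. By the separation theorem, for every $x\in S^2\setminus D$
there is $\nu\in D^*$ with $\langle\nu,x\rangle<0$.
Both theorems follow from the next statement.

\begin{proposition}\label{prop}
Let $0<W<\pi$, and let $D$ be a convex domain such that
\begin{equation}\label{eq:polar}
 \angle(\nu,\nu')<\pi-W\qquad\text{for all }\nu,\nu'\in D^*.
\end{equation}
Then no finite family of open zones of total width $W$ covers $D$.
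\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that zones of total width less than $w(D)$ cover $D$. Widening them a little, we get
a covering by open zones of total width $W<w(D)\le\pi$. By Proposition~\ref{prop},
there are $\nu,\nu'\in D^*$ with $\angle(\nu,\nu')=\pi-2\beta$ and $0\le2\beta\le W$.
For suitable orthonormal vectors $o$ and $n$, we have
\[
 \nu=o\sin\beta+n\cos\beta,\qquad \nu'=o\sin\beta-n\cos\beta.
\]
Every $x\in D$ satisfies $|\langle n,x\rangle|\cos\beta\le\langle o,x\rangle\sin\beta$.
Together with $\langle n,x\rangle^2+\langle o,x\rangle^2\le1$, this gives
$|\langle n,x\rangle|\le\sin\beta$. Thus $w(D)\le2\beta\le W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Suppose that $\diam E+2\sum_ir_i<\pi$. The poles of the great circles meeting $B_i$ form a
zone $Z_i$ of width $2r_i$. Since $E$ contains no antipodal points, the convex domain $D=E^*$ has
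nonempty interior, and $D^*=E$. Proposition~\ref{prop}, applied to slightly wider open
zones, gives a point of $D$ outside every $Z_i$. A nearby interior point of $D$ is the pole
of a great circle that misses $E$ and all the caps.
\end{proof}

\section{Bang's lemma and the topological reduction}\label{sec:reduction}

From now on, $D$ and $W$ satisfy the assumptions of Proposition~\ref{prop}. Suppose that $D$ is
covered by open zones
\[
 P_i=\{x\in S^2:|\langle n_i,x\rangle|<\sin\alpha_i\},\qquad 1\le i\le m,
\]
where $n_i$ is a unit vector, $\alpha_i>0$, and $\sum_i2\alpha_i=W$.
Among all such coverings, choose one with the smallest $m$. Set
\[
 v_i:=n_i\sin\alpha_i\quad\text{and}\quad
 \alpha(I):=\sum_{i\in I}\alpha_i\quad\text{for }I\subseteq\{1,\ldots,m\}.
\]
The next lemma and its proof come from Lemma~4 and the proof of Theorem~1 in~\cite{jp}.

\begin{lemma}[Jiang and Polyanskii~\cite{jp}]\label{lem:merging}
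For every $I\subseteq\{1,\ldots,m\}$ and all signs $\varepsilon_i\in\{-1,1\}$,
\[
 \Bigl\|\sum_{i\in I}\varepsilon_iv_i\Bigr\|\le\sin\alpha(I).
\]
\end{lemma}

\begin{proof}
Let $I$ be a minimal set for which the inequality fails with some signs. Then $|I|\ge2$.
Reversing some of the normals, assume that $u=\sum_{i\in I}v_i$ satisfies $\|u\|>\sin\alpha(I)$.
Fix $i\in I$ and put $\gamma=\alpha(I)-\alpha_i$, so that
$\|u\|-\sin\alpha_i\cos\gamma>\cos\alpha_i\sin\gamma>0$. If $\angle(u,n_i)>\gamma$, then
\[
 \|u-v_i\|^2>\bigl(\|u\|-\sin\alpha_i\cos\gamma\bigr)^2+\sin^2\alpha_i\sin^2\gamma>\sin^2\gamma,
\]
contrary to the minimality of $I$. Hence $\angle(u,n_i)\le\alpha(I)-\alpha_i$ for all $i\in I$.
By the triangle inequality, the open zone of width $2\alpha(I)$ with normal $u/\|u\|$ contains every
$P_i$ with $i\in I$. Replacing these zones by it decreases $m$ and preserves the total width, a contradiction.
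\end{proof}

In particular, the set of signed sums
\[
 L:=\Bigl\{\sum_{i=1}^m\varepsilon_iv_i:\varepsilon_i\in\{-1,1\}\Bigr\}
\]
lies in the ball of radius $\sin(W/2)<1$ about the origin. For a parameter $e\in S^2$, let $t(e)$ be the largest
$t$ for which $te+L\subset B$. Explicitly,
\begin{equation}\label{eq:shift}
 t(e)=\min_{z\in L}\Bigl(\sqrt{1-\|z\|^2+\langle z,e\rangle^2}-\langle z,e\rangle\Bigr).
\end{equation}
We call the points of $t(e)e+L$ that lie on $S^2$ the \emph{contact points} for $e$.
They correspond to the sums $z$ attaining the minimum in~\eqref{eq:shift}.
We need Bang's lemma~\cite{bang} in the farthest-point form, which goes back to
Fenchel~\cite{fenchel} and Bogn\'ar~\cite{bognar}.

\begin{lemma}[Bang's lemma]\label{lem:bang}
A contact point $x$ for $e$ lies outside every $P_i$. Moreover, $\angle(x,e)\le W/2$.
\end{lemma}

\begin{proof}
Write $x=t(e)e+z$ with $z=\sum_i\varepsilon_iv_i$. The point $x-2\varepsilon_iv_i$ also belongs to $t(e)e+L$, so
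\[
 0\le\|x\|^2-\|x-2\varepsilon_iv_i\|^2
 =4\sin\alpha_i\,\bigl(\varepsilon_i\langle n_i,x\rangle-\sin\alpha_i\bigr).
\]
Thus $x\notin P_i$. By~\eqref{eq:shift}, we have
$\langle x,e\rangle=\sqrt{1-\|z\|^2+\langle z,e\rangle^2}\ge\cos(W/2)$.
\end{proof}

To reach a contradiction, it now suffices to find a parameter $e$ with a contact point in $D$.
Let $x_1,x_2,x_3$ be contact points for the same parameter $e$, not necessarily distinct.
We call them a \emph{contact triple}, and we call $q\in S^2$ a \emph{center} of this triple if
\begin{enumerate}
\item[(C1)] $\langle q,e\rangle>0$;
\item[(C2)] $\angle(x_k,q)+\angle(q,x_l)\le W$ for all $k\ne l$;
\item[(C3)] there is no representation $q=\lambda_1\nu_1+\lambda_2\nu_2+\lambda_3\nu_3$ in which
$\lambda_k>0$, $\nu_k\in D^*$, and $\langle\nu_k,x_k\rangle\le0$ for all $k$.
\end{enumerate}

\begin{lemma}\label{lem:degree}
If every contact triple has a center, then $D$ contains a contact point.
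\end{lemma}

\begin{proof}
The function $t$ is continuous, so the contact points for all parameters form a compact set.
Suppose that this set misses $D$. By separation and compactness, there is $\eta>0$ such that
for every contact point $x$, some $\nu\in D^*$ satisfies
\begin{equation}\label{eq:separator}
 \angle(\nu,x)>\pi/2+\eta.
\end{equation}

For each $e\in S^2$, fix a center for each of its finitely many contact triples.
A sum $z$ that does not attain the minimum in~\eqref{eq:shift} at $e$ does not attain it near $e$ either.
By this observation, Lemma~\ref{lem:bang}, and (C1), there is an open neighborhood $U_e$ of $e$ such that,
for all $y,y'\in U_e$,
\begin{itemize}
\item every contact point for $y'$ is within spherical distance $\eta$ of a contact point for $e$;
\item the contact points for $y'$ and the centers fixed for $e$ have positive inner products with $y$.
\end{itemize}
Triangulate $S^2$ so finely that each triangle lies in some $U_e$. For every vertex of the
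triangulation, choose a contact point $x$ for this vertex and a point $\nu\in D^*$ satisfying~\eqref{eq:separator}.

We define two maps $X,N\colon S^2\to\R^3$, one triangle at a time. Fix a neighborhood $U_e$ containing the triangle, and let
$(x_k,\nu_k)$, $k=1,2,3$, be the pairs chosen at its vertices. Take contact points $x_k'$ for $e$
with $\angle(x_k,x_k')\le\eta$, and let $q$ be the center fixed for $x_1',x_2',x_3'$. Then
\begin{equation}\label{eq:triangle-data}
 \langle\nu_k,x_k'\rangle<0
 \quad\text{and}\quad
 \angle(x_k,q)+\angle(q,x_l)\le W+2\eta\qquad\text{for all }k\ne l.
\end{equation}
At the point of the triangle with barycentric coordinates $\mu_1,\mu_2,\mu_3$, put $\mu=\min_k\mu_k$ and
\[
 X:=\mu q+\Bigl(\frac14-\mu\Bigr)_+\sum_{k=1}^3(\mu_k-\mu)x_k,
 \qquad
 N:=\sum_{k=1}^3\Bigl(\mu_k-\frac14\Bigr)_+\nu_k,
\]
where $a_+=\max\{a,0\}$. On an edge we have $\mu=0$, and both values depend only on the pairs chosen at the endpoints of the edge.
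Hence $X$ and $N$ are well defined and continuous on $S^2$.

By the choice of $U_e$, we have $\langle X(y),y\rangle>0$ for all $y\in S^2$. Therefore $X$ is
homotopic in $\R^3\setminus\{0\}$ to the inclusion of $S^2$, and so is not null-homotopic.
By~\eqref{eq:polar}, the domain $D^*$ contains no antipodal points, so the set $\{\lambda\nu:\lambda>0,\ \nu\in D^*\}$ is convex.
Since $\max_k\mu_k\ge1/3$, the map $N$ takes values in this set, and so $-N$ is null-homotopic in $\R^3\setminus\{0\}$.
Consequently, the homotopy $(1-\tau)X-\tau N$, $0\le\tau\le1$, vanishes somewhere. In other words,
at some point of some triangle, $X$ and $N$ are positive multiples of the same unit vector~$o$.

If $\mu>1/4$ at this point, then $q=o$ is a combination of $\nu_1,\nu_2,\nu_3$ with positive
coefficients. By~\eqref{eq:triangle-data}, this contradicts (C3) for the triple $x_1',x_2',x_3'$.

Otherwise, we may assume that $\mu=\mu_3\le1/4$. Then $o$ lies on the shortest arc $\nu_1\nu_2$
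and in the spherical convex hull of $x_1,q,x_2$, which is contained in an open hemisphere. Thus $o$ lies on the shortest arc joining $x_1$ to some point $o'$ of
the shortest arc $qx_2$, and
\[
 \angle(x_1,o)+\angle(o,x_2)\le\angle(x_1,o')+\angle(o',x_2)\le\angle(x_1,q)+\angle(q,x_2)
 \overset{\eqref{eq:triangle-data}}{\le}W+2\eta.
\]
Since $\angle(\nu_1,o)+\angle(o,\nu_2)=\angle(\nu_1,\nu_2)$, we obtain
\[
 \pi+2\eta\overset{\eqref{eq:separator}}{<}\angle(\nu_1,x_1)+\angle(\nu_2,x_2)\le\angle(\nu_1,\nu_2)+W+2\eta,
\]
contrary to~\eqref{eq:polar}.
\end{proof}

The following description of a contact triple does not depend on the number of zones.

\begin{lemma}\label{lem:tripod}
For every contact triple $x_1,x_2,x_3$, there are a point $p\in B$ and numbers $\beta_1,\beta_2,\beta_3\ge0$
with $\beta_1+\beta_2+\beta_3\le W$ such that, for all $k\ne l$,
\[
 x_k+x_l-p\in B,\qquad \|x_k-p\|\le2\sin(\beta_k/2),\qquad \angle(x_k,x_l)\le\beta_k+\beta_l.
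\]
\end{lemma}

\begin{proof}
Write $x_k=t(e)e+\sum_i\varepsilon_{ki}v_i$. Let $\sigma_i$ be the sign that occurs at least twice among
$\varepsilon_{1i},\varepsilon_{2i},\varepsilon_{3i}$, and set
\[
 p:=t(e)e+\sum_{i=1}^m\sigma_iv_i,\qquad I_k:=\{i:\varepsilon_{ki}\ne\sigma_i\},\qquad\beta_k:=2\alpha(I_k).
\]
The sets $I_1,I_2,I_3$ are pairwise disjoint, and $x_k-p=-2\sum_{i\in I_k}\sigma_iv_i$.
The point $x_k+x_l-p$ is obtained from $p$ by reversing the signs in $I_k\cup I_l$, so
both points belong to $t(e)e+L\subset B$. Lemma~\ref{lem:merging}, applied to $I_k$ and to $I_k\cup I_l$, gives
\[
 \|x_k-p\|\le2\sin\frac{\beta_k}2\quad\text{and}\quad\|x_k-x_l\|\le2\sin\frac{\beta_k+\beta_l}2.
 \qedhere
\]
\end{proof}

\section{Small total width}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop} for $W<\pi/2$]
By Lemmas~\ref{lem:bang} and~\ref{lem:degree}, it suffices to find a center of an arbitrary contact triple $x_1,x_2,x_3$ for a parameter $e$.
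Take $p$ from Lemma~\ref{lem:tripod}, and define $\theta_k\in[0,\beta_k]$ by $\|x_k-p\|=2\sin(\theta_k/2)$. Set
\[
 \theta:=\theta_1+\theta_2+\theta_3\le W,\qquad
 f(\tau):=\sin\tau\cos(\theta-\tau)=\frac{\sin\theta+\sin(2\tau-\theta)}2.
\]
The function $f$ is nonnegative and increasing on $[0,\theta]$.
Lemma~\ref{lem:three-point} below shows that $p\ne0$ and that the angles $d_k:=\angle(p,x_k)$ satisfy
\begin{equation}\label{eq:small}
 f(d_1)+f(d_2)+f(d_3)\le\sin\theta
 \quad\text{and}\quad d_k+d_l\le\theta\quad\text{for all }k\ne l.
\end{equation}
We claim that $q:=p/\|p\|$ is a center. Condition (C2) follows from~\eqref{eq:small}.
Some $d_k$ is at most $W/2$, so $\angle(q,e)\le W<\pi/2$ by Lemma~\ref{lem:bang}, which gives (C1).

Suppose that $q=\sum_k\lambda_k\nu_k$ is a representation forbidden by (C3). Then
$\sum_k\lambda_k\langle\nu_k,q\rangle=1$, so this sum has a positive term. Consider any such term, and write
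$\angle(\nu_k,q)=\pi/2-\tau$. Since $\angle(\nu_k,x_k)\ge\pi/2$, we have
\[
 0<\tau\le d_k\le\theta<\pi/2.
\]
Hence the Euclidean triangle with vertices $0$, $\lambda_k\nu_k$, and $q$ is nondegenerate. Its angle at $0$ is $\pi/2-\tau$, and its angle at
$\lambda_k\nu_k$ is
\[
 \gamma=\pi-\angle(\nu_k,q-\lambda_k\nu_k)\overset{\eqref{eq:polar}}{>}W\ge\theta,
\]
because $q-\lambda_k\nu_k$ is a positive multiple of a point of $D^*$. By the law of sines,
\[
 \lambda_k=\frac{\cos(\gamma-\tau)}{\sin\gamma}=\cos\tau\cot\gamma+\sin\tau<\frac{\cos(\theta-\tau)}{\sin\theta}.
\]
Thus every positive term satisfies
\[
 \lambda_k\langle\nu_k,q\rangle=\lambda_k\sin\tau<\frac{f(\tau)}{\sin\theta}\le\frac{f(d_k)}{\sin\theta}.
\]
By~\eqref{eq:small}, the positive terms add up to less than one, a contradiction.
\end{proof}

\section{A three-point estimate}\label{sec:estimate}

\begin{lemma}\label{lem:three-point}
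Let $x_1,x_2,x_3\in S^2$ and $p\in B$ satisfy $\angle(x_k,x_l)<\pi/2$ and $x_k+x_l-p\in B$ for all $k\ne l$.
Suppose that $\|x_k-p\|=2\sin(\theta_k/2)$, where $\theta_k\ge0$ and $\theta:=\theta_1+\theta_2+\theta_3<\pi/2$.
Then $p\ne0$, and the angles $d_k:=\angle(p,x_k)$ satisfy
\[
 \sum_{k=1}^3\sin d_k\cos(\theta-d_k)\le\sin\theta
 \quad\text{and}\quad d_k+d_l\le\theta\quad\text{for all }k\ne l.
\]
\end{lemma}

\begin{proof}
Set $u_k:=x_k-p$, $a_k:=\|u_k\|$, and $\delta:=1-\|p\|^2\ge0$. For $k\ne l$, the assumption $\|x_k+u_l\|\le1$ implies that
$\langle x_k,u_l\rangle\le0$. Hence $\langle x_k,p\rangle\ge\langle x_k,x_l\rangle>0$, so $p\ne0$ and $d_k<\pi/2$.

We first show that $p$ lies close to the sphere:
\begin{equation}\label{eq:depth}
 \delta\le\frac12\quad\text{and}\quad\delta\sin\theta\le3\sin\theta_1\sin\theta_2\sin\theta_3.
\end{equation}
We may assume that $\delta>0$, in which case every $a_k$ is positive. For $k\ne l$, we have
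\[
 1\ge\|p+u_k+u_l\|^2=\|x_k\|^2+\|x_l\|^2-\|p\|^2+2\langle u_k,u_l\rangle=1+\delta+2\langle u_k,u_l\rangle.
\]
Therefore
\[
 0\le\Bigl\|\frac{u_1}{a_1}+\frac{u_2}{a_2}+\frac{u_3}{a_3}\Bigr\|^2\le3-\delta\,\frac{a_1+a_2+a_3}{a_1a_2a_3}.
\]
By the AM--GM inequality, $\delta\le(a_1+a_2+a_3)^2/9\le\theta^2/9<1/2$. Since $2\sin(\theta/2)\le a_1+a_2+a_3$ and
$\cos(\theta/2)\le\prod_k\cos(\theta_k/2)$, we also get
\[
 \delta\sin\theta\le\delta(a_1+a_2+a_3)\cos\frac\theta2\le3\prod_{k=1}^3a_k\cos\frac{\theta_k}2=3\prod_{k=1}^3\sin\theta_k.
\]
This proves~\eqref{eq:depth}.

Next, we compare $d_k$ with $\theta_k$. Using $a_k^2=2-2\cos\theta_k$ and $1-\cos\theta_k\ge\frac12\sin^2\theta_k$, we obtain
\begin{align*}
 \|p\|\cos d_k&=\cos\theta_k-\frac\delta2\le\Bigl(1-\frac\delta2\Bigr)^{1/2}\cos\theta_k,\\
 \|p\|^2\sin^2d_k&=\sin^2\theta_k-\delta(1-\cos\theta_k)-\frac{\delta^2}4\le\Bigl(1-\frac\delta2\Bigr)\sin^2\theta_k.
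\end{align*}
The function $f(\tau)=\sin\tau\cos(\theta-\tau)$ is a quadratic form in $\sin\tau$ and $\cos\tau$ with nonnegative coefficients, so
$(1-\delta)f(d_k)\le(1-\delta/2)f(\theta_k)$. The addition formulas give
\[
 \sum_{k=1}^3f(\theta_k)=\sin\theta-2\sin\theta_1\sin\theta_2\sin\theta_3
 \overset{\eqref{eq:depth}}{\le}\Bigl(1-\frac{2\delta}3\Bigr)\sin\theta.
\]
For $0\le\delta\le1/2$, we have $(1-\delta/2)(1-2\delta/3)\le1-\delta$. Hence $\sum_kf(d_k)\le\sin\theta$, which is the first claim.

Finally, every $f(d_k)$ is nonnegative, so for $k\ne l$,
\[
 \sin(d_k+d_l-\theta)\cos(d_k-d_l)=f(d_k)+f(d_l)-\sin\theta\le0.
\]
Since $d_k,d_l\in[0,\pi/2)$, it follows that $d_k+d_l\le\theta$.
\end{proof}

\section{Large total width}\label{sec:large}

For $W\ge\pi/2$, the incenter of the spherical triangle $x_1x_2x_3$ serves as a center.
We verify (C3) by comparing two Gram matrices, as in the usual proof of Kirszbraun's theorem~\cite{kirszbraun}.

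\begin{proof}[Proof of Proposition~\ref{prop} for $W\ge\pi/2$]
Again, it suffices to find a center of an arbitrary contact triple $x_1,x_2,x_3$ for a parameter $e$.
These points lie in the open hemisphere centered at $e$ by Lemma~\ref{lem:bang}, and their pairwise distances add up to at
most $2W$ by Lemma~\ref{lem:tripod}. Set $c:=-\cos W\ge0$.
Lemma~\ref{lem:incenter} below gives a point $q$ in their spherical convex hull and unit vectors $b_1,b_2,b_3$ such that, with $d_k:=\angle(q,x_k)$,
\[
 \langle b_k,q\rangle=\sin d_k,\qquad\langle b_k,b_l\rangle\le c,\qquad d_k+d_l\le W\qquad\text{for all }k\ne l.
\]
Thus (C1) and (C2) hold.

Suppose that $q=\sum_k\lambda_k\nu_k$ is a representation forbidden by (C3).
If $d_k\le\pi/2$, then $\angle(\nu_k,q)\ge\pi/2-d_k\ge0$, so $\langle\nu_k,q\rangle\le\sin d_k$.
At most one index $k$ has $d_k>\pi/2$, and for this index we replace $b_k$ by $q$. The other two indices $l$ then satisfy
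$d_l<W-\pi/2$, so $\langle q,b_l\rangle=\sin d_l\le c$. In either case, for all $k\ne l$, we now have
\[
 \langle\nu_k,q\rangle\le\langle b_k,q\rangle
 \quad\text{and}\quad
 \langle b_k,b_l\rangle\le c\overset{\eqref{eq:polar}}{<}\langle\nu_k,\nu_l\rangle.
\]
Since every $\lambda_k$ is positive, this leads to the contradiction
\[
 1=\sum_k\lambda_k\langle\nu_k,q\rangle
 \le\sum_k\lambda_k\langle b_k,q\rangle
 \le\Bigl\|\sum_k\lambda_kb_k\Bigr\|
 <\Bigl\|\sum_k\lambda_k\nu_k\Bigr\|=1.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:incenter}
Let $x_1,x_2,x_3$ lie in an open hemisphere, and let $2s$ be the sum of their pairwise distances.
There are a point $q$ in their spherical convex hull and unit vectors $b_1,b_2,b_3$ such that, with $d_k:=\angle(q,x_k)$,
\[
 \langle b_k,q\rangle=\sin d_k,\qquad\langle b_k,b_l\rangle\le\max\{0,-\cos s\},\qquad d_k+d_l\le s\qquad\text{for all }k\ne l.
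\]
\end{lemma}

\begin{proof}
By approximation and compactness, we may assume that the triangle $x_1x_2x_3$ is nondegenerate.
Let $q$ be its incenter, and let $b_k$ be the unit tangent vector at $x_k$ pointing toward $q$.
If $g_k$ is the unit tangent vector at $q$ pointing toward $x_k$, then
\begin{equation}\label{eq:frames}
 x_k=q\cos d_k+g_k\sin d_k,\qquad b_k=q\sin d_k-g_k\cos d_k.
\end{equation}
In particular, $\langle b_k,q\rangle=\sin d_k$. By symmetry, it remains to prove the two inequalities for $k=1$ and $l=2$.

Denote by $2A_k$ the angle of the triangle at $x_k$ and by $\ell_k$ the length of the opposite side, and set $s_k:=s-\ell_k$.
Then $s_k>0$ and $s_1+s_2+s_3=s<\pi$. The half-angle formulas of spherical trigonometry read
\[
 \sin^2A_1=\frac{\sin s_2\sin s_3}{\sin\ell_2\sin\ell_3},\qquad
 \cos^2A_1=\frac{\sin s\sin s_1}{\sin\ell_2\sin\ell_3},
\]
and similarly for $A_2$ and $A_3$. They imply that
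\[
 \sin A_1\sin A_2=\frac{\sin s_3}{\sin\ell_3}\sin A_3,\qquad
 \cos A_1\cos A_2=\frac{\sin s}{\sin\ell_3}\sin A_3.
\]
The vectors $b_1$ and $b_2$ make angles $A_1$ and $A_2$ with the side $x_1x_2$. Splitting them into components
tangent and normal to this side, and using $s=s_3+\ell_3$, we get
\[
 \langle b_1,b_2\rangle=\sin A_1\sin A_2-\cos A_1\cos A_2\cos\ell_3=-\cos s\sin A_3.
\]
This proves the first inequality.

The law of cosines for angles in the triangle $x_1qx_2$ gives
\[
 \langle g_1,g_2\rangle=\sin A_1\sin A_2\cos\ell_3-\cos A_1\cos A_2=-\cos s_3\sin A_3.
\]
By~\eqref{eq:frames}, we have
$\langle x_1,x_2\rangle-\langle b_1,b_2\rangle=(1-\langle g_1,g_2\rangle)\cos(d_1+d_2)$, and therefore
\[
 (1+\cos s_3\sin A_3)\bigl(\cos(d_1+d_2)-\cos s\bigr)=\cos\ell_3-\cos s+(1-\cos s_3)\cos s\sin A_3.
\]
The right-hand side equals
\[
 (1-\sin A_3)(\cos\ell_3-\cos s)+\sin A_3\sin s\sin s_3,
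\]
which is positive. Hence $\cos(d_1+d_2)>\cos s$, and in particular $d_1+d_2\ne\pi$.
Up to congruence, nondegenerate triangles are parametrized by the connected set of positive triples $(s_1,s_2,s_3)$ with sum less than $\pi$.
The function $d_1+d_2$ is continuous on this set and is less than $\pi$ for small triangles, so it is less than $\pi$ throughout.
We conclude that $d_1+d_2<s$.
\end{proof}

\subsection*{Declaration on the Use of AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
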